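\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathcal C}}
\def\H{{\mathcal H}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\F{{\mathsf F}}
\def\P{{\mathsf P}}
\def\N{\mathbb{N}}
\def\D{{\mathfrak D}}
\def\Re{\mathfrak{Re\,}}
\def\Im{\mathfrak{Im\,}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Instability of the MGT equation with memory of type II]
{A short proof of instability for the MGT equation with memory of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dell'Oro, Lasiecka and Pata proved that the Moore-Gibson-Thompson equation
$$
\partial_{ttt}u+\alpha\partial_{tt}u+\beta A\partial_t u+\gamma Au-g*A\partial_t u=0
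$$
has exponentially growing solutions when $g$ is a sufficiently concentrated exponential
kernel of mass $\varrho\in(\beta-\gamma/\alpha,\beta)$.
We derive this theorem from the sign of a cubic polynomial at a single point.
The same argument applies to kernels of any shape, and does not need $A$ to have eigenvalues.
We also obtain both well-posedness theorems of those authors from one contraction estimate.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(H,\|\cdot\|)$ be a nontrivial real Hilbert space, and let $A$ be a selfadjoint operator on $H$,
possibly unbounded, with domain $\D(A)$ and spectrum $\sigma(A)\subset(0,\infty)$.
Given $\alpha,\beta,\gamma>0$, the Moore-Gibson-Thompson (MGT) equation with memory of type II is
\begin{equation}
\label{MGT}
\partial_{ttt}u(t)+\alpha\partial_{tt}u(t)+\beta A\partial_t u(t)+\gamma Au(t)
-\int_0^t g(t-s)A\partial_t u(s)\,\d s=0.
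\end{equation}
The kernel $g$ is nonnegative, nonincreasing and absolutely continuous on $[0,\infty)$, with mass
$$\varrho=\int_0^\infty g(s)\,\d s\in(0,\infty).$$

Without the integral term, \eqref{MGT} is a classical equation of acoustics. It is exponentially stable
if $\gamma<\alpha\beta$ (the \emph{subcritical} regime). The decay is lost if $\gamma=\alpha\beta$
(the \emph{critical} regime), and some solutions grow exponentially if $\gamma>\alpha\beta$
(the \emph{supercritical} regime); see \cite{DPMGT,KLM,MMT}.
Lasiecka and Wang \cite{LW} showed that the subcritical decay survives the addition of a suitably small memory
of type II. In response to a question from \cite{DLP}, Dell'Oro, Lasiecka and Pata \cite{DLP2}
then found that a larger memory can destabilize both the critical and the subcritical equation.
Their Theorem 4.1 (we follow the numbering of the arXiv version) reads as follows.
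Suppose that $\gamma\leq\alpha\beta$, that $A$ has an eigenvalue $\lambda$, and that
\begin{equation}
\label{EXPK}
g(s)=\varrho\delta\e^{-\delta s}\qquad\text{with}\qquad\beta-\frac\gamma\alpha<\varrho<\beta.
\end{equation}
Then, for each large enough $\delta$, there is a solution whose energy $\F$, defined below, satisfies
\begin{equation}
\label{GROW}
\F(t_n)\geq\lambda\e^{\varepsilon t_n},\quad\forall n\in\N,
\end{equation}
for some $\varepsilon>0$ and some sequence $t_n\to\infty$.

Our aim is to give a short proof of this result. As $\delta\to\infty$ the kernel
concentrates at the origin, and \eqref{MGT} formally becomes
\begin{equation}
\label{LIM}
\partial_{ttt}u+\alpha\partial_{tt}u+(\beta-\varrho)A\partial_t u+\gamma Au=0.
\end{equation}
The lower bound on $\varrho$ in \eqref{EXPK} says exactly that \eqref{LIM} is supercritical.
The limit equation thus has a characteristic root in the right half-plane, and such a root persists for
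large finite $\delta$. Taking the Laplace transform at that one point shows that some solution must grow.
Only a scalar function has to pass to the limit, so no convergence of solutions is needed.

\subsection*{Comparison with the previous literature}
The only earlier proof known to us is that of \cite{DLP2}. There, the exponential form of the kernel is used to
turn \eqref{MGT} into the fourth-order equation studied in \cite{DPMILAN}, whose solutions are shown to solve \eqref{MGT}
under a compatibility condition on the data. An unstable root of the associated quartic is located
by parametrizing a curve on which the quartic is real and computing its asymptotic signs at the two ends.
Finally, the phase of an oscillating solution is tuned to meet the compatibility condition.
The proof in Section~\ref{SGROW} needs none of these steps. It also gives more:
the shape of the kernel is arbitrary, $\lambda$ is any point of the spectrum, and neither the
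initial datum nor the rate $\varepsilon$ depends on $\delta$.

The limit \eqref{LIM} is already mentioned in the introduction of \cite{DLP2}, where it serves to
discuss the restriction $\varrho<\beta$. The use of Laplace transforms to relate growth to the zeros
of a characteristic function is classical for Volterra equations (see \cite{PRU}).

The paper \cite{DLP2} also establishes well-posedness, by means of the MacCamy trick, a more regular phase space,
two energy estimates and a density argument. To keep this note self-contained, we give a direct proof
in Section~\ref{SWP}. It adapts the reduction of the memoryless equation to a wave equation for
$\beta\partial_t u+\gamma u$ (see \cite{KLM,MMT}), and is close in spirit to the Volterra approach of Bucci and Pandolfi \cite{BP}.
Section~\ref{SEXP} is an independent complement, which gives an explicit range of $\delta$ for the kernel \eqref{EXPK}.

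\subsection*{Notation}
We write $H^1=\D(A^{1/2})$, normed by $\|u\|_1=\|A^{1/2}u\|$, and $H^{-1}$ for its dual, so that
$A$ extends to an isomorphism from $H^1$ onto $H^{-1}$. The phase space is $\H=H^1\times H^1\times H$, with the Hilbert product norm.
Convolution and Laplace transform are denoted by
$$
(k*f)(t)=\int_0^t k(t-s)f(s)\,\d s,\qquad \hat f(\xi)=\int_0^\infty\e^{-\xi t}f(t)\,\d t,
$$
the latter taking values in the complexified space.
A \emph{weak solution} on $[0,T]$ is a function $U=(u,\partial_t u,\partial_{tt}u)\in\C([0,T],\H)$
satisfying \eqref{MGT} in the sense of $H^{-1}$-valued distributions. By the equation,
$\partial_{ttt}u$ is then continuous in $H^{-1}$. The energy of $U$ is
$$
\F(t)=\|U(t)\|_\H^2+\int_0^t g(t-s)\|\partial_t u(t)-\partial_t u(s)\|_1^2\,\d s.
$$

\section{Well-Posedness}
\label{SWP}

\noindent
The next statement contains Theorems 2.1 and 2.2 of \cite{DLP2}, which assume, respectively,
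that $g'$ is locally bounded and that $\varrho<\beta$.

\begin{theorem}
\label{WP}
For all $U_0=(u_0,v_0,w_0)\in\H$ and $T>0$, there is exactly one weak solution to \eqref{MGT} on $[0,T]$
with $U(0)=U_0$. Moreover,
$$\F(t)\leq K\F(0)\e^{\omega t},$$
where $K,\omega>0$ are independent of $U_0$ and $T$.
\end{theorem}

We use a standard fact (see \cite{BALL,PAZ}). The damped wave system
$\partial_t z=\beta w$, $\partial_t w=-Az-\alpha w$ generates a contraction semigroup on
$\W=H^1\times H$, normed by $\|(z,w)\|_\W^2=\|z\|_1^2+\beta\|w\|^2$. If a continuous $\W$-valued
source is added, the Cauchy problem has a unique weak solution in $\C([0,T],\W)$, given by the Duhamel formula.

\begin{proof}
Put $k=\gamma-g$. If $U=(u,v,w)$ is a solution, collect the terms on which $A$ acts into
\begin{equation}
\label{Z}
z=\beta v+\gamma u-g*v=\beta v+\gamma u_0+k*v.
\end{equation}
Then $Z=(z,w)$ solves
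\begin{equation}
\label{WAVE}
\begin{cases}
\partial_t z=\beta w+\partial_t(k*v),\\
\partial_t w=-Az-\alpha w,
\end{cases}
\qquad Z(0)=(\beta v_0+\gamma u_0,w_0).
\end{equation}
We read \eqref{Z}--\eqref{WAVE} as a fixed point problem for $v$.
Set $M=\gamma+2g(0)$ and $\nu=4M/\beta$, and give $\X=\C([0,T],H^1)$ the Bielecki norm
$\|v\|_\X=\max_{t\in[0,T]}\e^{-\nu t}\|v(t)\|_1$.
Both $\sup|k|$ and $|k(0)|+\int_0^\infty|k'|$ are at most $M$. Since $\partial_t(k*v)=k(0)v+k'*v$, it follows that
\begin{equation}
\label{CONV}
\|k*v\|_\X\leq\frac M\nu\|v\|_\X,\qquad\|\partial_t(k*v)\|_\X\leq M\|v\|_\X.
\end{equation}
For an arbitrary $v\in\X$, let $Z=(z,w)$ be the solution to \eqref{WAVE}, and define
$$\Phi(v)=\frac1\beta\,(z-\gamma u_0-k*v)\in\X.$$
The Duhamel formula and \eqref{CONV} give
\begin{equation}
\label{DUH}
\e^{-\nu t}\|Z(t)\|_\W\leq\|Z(0)\|_\W+\frac M\nu\|v\|_\X.
\end{equation}
The map $\Phi$ is affine, and its linear part is obtained by taking $U_0=0$. By \eqref{CONV} and \eqref{DUH},
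this linear part has norm at most $2M/(\beta\nu)=1/2$. Hence $\Phi$ has exactly one fixed point $v$.

The velocity of any solution is a fixed point of $\Phi$, which proves uniqueness.
Conversely, $v=\Phi(v)$ and \eqref{WAVE} imply $v(0)=v_0$ and $\partial_t v=w$.
Then $u(t)=u_0+\int_0^t v(s)\,\d s$ satisfies \eqref{Z}, and the second equation in \eqref{WAVE} is \eqref{MGT}.

Finally, the bound $\|v\|_\X\leq2\|\Phi(0)\|_\X$ and \eqref{DUH} yield
$\|U(t)\|_\H\leq C\e^{\nu t}\|U_0\|_\H$, with $C$ independent of $U_0$ and $T$.
Therefore $\F(t)\leq(1+4g(0)t)\,C^2\e^{2\nu t}\F(0)$, and we can take $\omega=2\nu+1$.
\end{proof}

\section{Exponential Growth of the Energy}
\label{SGROW}

\noindent
We come to the main result. Fix any kernel $g$ as in the Introduction, and for $\delta>0$ let
$$g_\delta(s)=\delta g(\delta s).$$
This is again an admissible kernel, with the same mass $\varrho$.

\begin{theorem}
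\label{MAIN}
Assume $\varrho>\beta-\frac\gamma\alpha$. There exist $\varepsilon>0$ and $w_0\in H$ such that, for all
large enough $\delta$, the solution to \eqref{MGT} with kernel $g_\delta$ and initial datum $(0,0,w_0)$ satisfies
\begin{equation}
\label{LIMSUP}
\limsup_{t\to\infty}\,\e^{-\varepsilon t}\F(t)=\infty.
\end{equation}
\end{theorem}

\begin{remark}
For $g(s)=\varrho\e^{-s}$ we have $g_\delta(s)=\varrho\delta\e^{-\delta s}$, and \eqref{LIMSUP}
implies \eqref{GROW} along a suitable sequence $t_n\to\infty$. Thus \cite[Theorem 4.1]{DLP2} is a special case.
\end{remark}

Fix $\lambda\in\sigma(A)$. On the half-plane $\Re\xi>0$, consider the holomorphic function
$$
\P_\delta(\xi)=\xi^3+\alpha\xi^2+\lambda m_\delta(\xi),\qquad\text{where}\qquad
m_\delta(\xi)=\big(\beta-\hat g_\delta(\xi)\big)\xi+\gamma.
$$
We recall the Hurwitz theorem \cite[Chapter VII]{CON}: if holomorphic functions on a connected open set
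converge locally uniformly to a nonconstant function having a zero there, then they eventually have a zero there too.

\begin{lemma}
\label{ROOT}
Assume $\varrho>\beta-\frac\gamma\alpha$. There is $p>0$ such that, for all large enough $\delta$,
the function $\P_\delta$ has a zero in the half-plane $\Re\xi>p$.
\end{lemma}

\begin{proof}
By dominated convergence, $\hat g_\delta(\xi)=\int_0^\infty\e^{-\xi s/\delta}g(s)\,\d s\to\varrho$
as $\delta\to\infty$, locally uniformly in $\Re\xi>0$. So $\P_\delta$ converges locally uniformly to the cubic
$$\P(\xi)=\xi^3+\alpha\xi^2+\lambda(\beta-\varrho)\xi+\lambda\gamma.$$
Since
$$\P(-\alpha)=\lambda\big[\gamma-\alpha(\beta-\varrho)\big]>0,$$
the cubic has a real root smaller than $-\alpha$. Its three roots add up to $-\alpha$, so one of
them has positive real part, say $2p$. Now apply the Hurwitz theorem on $\Re\xi>p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
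A surjective selfadjoint operator is injective, hence boundedly invertible. As $\lambda\in\sigma(A)$,
we can therefore choose $w_0\in H$ outside the range of $A-\lambda:\D(A)\to H$.
(If $\lambda$ is an eigenvalue, a corresponding eigenvector will do.)
Take $p$ and $\delta$ as in Lemma~\ref{ROOT}, let $\xi$ be a zero of $\P_\delta$ with $\Re\xi>p$,
and set $\varepsilon=2p$.

Suppose that \eqref{LIMSUP} fails. Then $\|U(t)\|_\H\leq C\e^{pt}$ for all $t\geq0$, and so every term of
\eqref{MGT} is $O(\e^{pt})$ in $H^{-1}$. We may thus multiply the equation by $\e^{-\xi t}$ and
integrate over $(0,\infty)$. Using $U(0)=(0,0,w_0)$ and then $\P_\delta(\xi)=0$, we get
$$
w_0=(\xi^3+\alpha\xi^2)\,\hat u(\xi)+m_\delta(\xi)A\hat u(\xi)=(A-\lambda)\big[m_\delta(\xi)\hat u(\xi)\big].
$$
The real part $x\in H^1$ of $m_\delta(\xi)\hat u(\xi)$ satisfies $Ax=\lambda x+w_0\in H$.
Hence $x\in\D(A)$ and $w_0=(A-\lambda)x$, contrary to the choice of $w_0$.
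\end{proof}

\section{The Exponential Kernel Revisited}
\label{SEXP}

\noindent
The proof above does not say how large $\delta$ must be. For the exponential kernel, a few lines of algebra
provide an explicit range, together with a growing solution in closed form.

\begin{proposition}
Let $g$ be given by \eqref{EXPK}, and let $\lambda$ be an eigenvalue of $A$. Assume that
\begin{equation}
\label{DELTA}
\big[\gamma-\alpha(\beta-\varrho)\big]\delta^2>\beta\lambda\big[\gamma+(\beta-\varrho)\delta\big],
\end{equation}
which is true for all large $\delta$. Then \eqref{MGT} has a solution satisfying \eqref{GROW}.
\end{proposition}

\begin{proof}
Here $\hat g(\xi)=\varrho\delta/(\xi+\delta)$, and clearing the denominator in the characteristic function gives the quartic of \cite{DLP2},
$$
Q(\xi)=(\xi+\delta)(\xi^3+\alpha\xi^2+\beta\lambda\xi+\gamma\lambda)-\lambda\varrho\delta\xi
=\xi^4+a_3\xi^3+a_2\xi^2+a_1\xi+a_0.
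$$
Its coefficients
$$
a_3=\alpha+\delta,\quad a_2=\alpha\delta+\beta\lambda,\quad
a_1=\lambda[\gamma+(\beta-\varrho)\delta],\quad a_0=\lambda\gamma\delta
$$
are positive, and \eqref{DELTA} means that $a_2a_1<a_3a_0$. If no root had positive real part, we could write
$Q(\xi)=(\xi^2+a\xi+b)(\xi^2+c\xi+d)$ with $a,b,c,d\geq0$, and then
$$a_2a_1\geq(b+d)(ad+bc)\geq(a+c)bd=a_3a_0.$$
So there is a root $\xi=p+\i q$ with $p>0$. It is not real, because the coefficients are positive, and we may take $q>0$.

Let $\psi(t)=\Im[(1+\delta/\xi)\e^{\xi t}]$. Then
$(g*\psi')(t)=\varrho\delta\,\Im[\e^{\xi t}-\e^{-\delta t}]=\varrho\delta\,\Im[\e^{\xi t}]$, whence
$$
\psi'''+\alpha\psi''+\beta\lambda\psi'+\gamma\lambda\psi-\lambda\,g*\psi'=\Im\big[\xi^{-1}Q(\xi)\e^{\xi t}\big]=0.
$$
Note that $\psi(0)=-\delta q/|\xi|^2\neq0$. If $w$ is a unit eigenvector for $\lambda$, then
$u(t)=\psi(t)w/\psi(0)$ solves \eqref{MGT}. At the times $t_n=2\pi n/q$ we have
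$\F(t_n)\geq\|u(t_n)\|_1^2=\lambda\e^{2pt_n}$.
\end{proof}

\begin{remark}
The inequality $a_2a_1\geq a_3a_0$ is a classical necessary condition for stability, of Routh-Hurwitz type.
Accordingly, \eqref{DELTA} is only a sufficient condition for growth. The exact stability
threshold of the associated fourth-order equation is determined in \cite{DPMILAN}.
\end{remark}

\end{document}
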